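\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}{-\medskipamount}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathbb U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G_{n,d}}
\newcommand{\KL}{\mathrm D_{\mathrm{KL}}}
\newcommand{\RSB}{\mathrm{RSB}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}

\title[A Short Proof of Zero-Freeness]{A Short Proof of Zero-Freeness for Random Regular Graphs up to the Replica Symmetry Breaking Threshold}
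\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Wang and Zhang proved that the hardcore and antiferromagnetic Potts partition functions of a random regular graph have, with high probability, no complex zeros near the interior of the replica-symmetric regime. Their result includes proper colorings. We give a short, self-contained proof for the same parameter ranges.

We show that the normalized partition function has a bounded first absolute moment at complex parameters, and that this bound suffices to exclude zeros. No moment has to be evaluated asymptotically. Small subgraph conditioning is replaced by a comparison of Taylor coefficients, and the complex Laplace method by an integral over a real sphere. One Lipschitz function controls the whole truncation, so proper colorings need no separate continuation argument.
\end{abstract}

\maketitle

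\section{Introduction}

Spin systems on random regular graphs are basic examples of disordered systems with bounded connectivity. As the interaction strengthens, they undergo a condensation, or \emph{replica symmetry breaking} (RSB), transition \cite{KMRSZ}. Its location is given by a variational problem for the Bethe functional.

\paragraph{Phase transitions and complex zeros.}
In the Lee--Yang picture, a phase transition occurs where zeros of the partition function approach the real axis. A zero-free strip also yields deterministic approximate counting \cite{Bar,PR}. Chen, Wang and Zhang \cite{CWZ} established such strips up to the RSB threshold for the hardcore and antiferromagnetic Potts models.

\paragraph{The difficulty.}
The normalized second moment becomes exponentially large before the threshold, so it must be truncated. The proof in \cite{CWZ} evaluates the truncated moments at complex parameters, computes cycle counts in the planted model, and extends small subgraph conditioning to random holomorphic functions. It reaches proper colorings by a quantitative continuation from positive temperature. This suggests a question.
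\begin{center}
\emph{Do upper bounds on moments already imply zero-freeness?}
\end{center}

\subsection{Our Results}
We show that they do, and that the required bound has a short proof. Fix $d\ge3$. Let $\cG$ be the uniform law on simple $d$-regular graphs on $[n]$, with $dn$ even, and let $D(J,\eta)$ be the open $\eta$-neighborhood of $J$ in $\mathbb C$. Each model has a spin set $\Omega$, a law $\pi$ on $\Omega$, and a symmetric kernel $M$.

\paragraph{Hardcore model.}
Here $Z_G(\alpha)=\sum_I\lambda^{|I|}$, summed over independent sets, with $\lambda=\alpha(1-\alpha)^{d-1}/(1-2\alpha)^d$. Take $\Omega=\{0,1\}$, $\pi=(1-\alpha,\alpha)$, and
\[
M_{00}=\frac{1-2\alpha}{(1-\alpha)^2},\qquad M_{01}=\frac1{1-\alpha},\qquad M_{11}=0.
\]

\paragraph{Antiferromagnetic Potts model.}
Here $Z_G(\beta)=\sum_{\sigma\in[q]^n}\beta^{\#\{uv\in G:\,\sigma_u=\sigma_v\}}$, so $Z_G(0)$ counts proper $q$-colorings. Take $\Omega=[q]$, $\pi$ uniform, and $M_{ab}=q\beta^{\one{a=b}}/(q-1+\beta)$.

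\begin{definition}[Bethe functional and thresholds]\label{def:bethe}
Let $\nu$ be a law on probability vectors over $\Omega$ with mean $\pi$, and let $\mu_1,\mu_2,\dots$ be independent with law $\nu$. Put
\begin{gather*}
V_k=\sum_a\pi_a\prod_{i=1}^k(M\mu_i)_a,\qquad E=\mu_1^{\mathsf T}M\mu_2,\\
\cV_k=\E[V_k\log V_k],\qquad \cE=\E[E\log E],\qquad \cB_k=\cV_k-\tfrac k2\cE,
\end{gather*}
and extend $\cB_k$ to real $k$ by linear interpolation. Call a parameter \emph{broken at degree $k$} if $\cB_k>0$ for some $\nu$. Then
\begin{itemize}
\item $\alpha_\RSB(d)$ is the infimum of the $\alpha\in(0,1/2)$ broken at degree $d$;
\item $\beta_\RSB(d,q)$ is the supremum of the $\beta\in(0,1)$ broken at degree $d$;
\item $d_\RSB(q)$ is the infimum of the real $k\ge3$ at which $\beta=0$ is broken.
\end{itemize}
Empty sets give $1/2$, $0$ and $\infty$, respectively.
\end{definition}

These are the definitions of \cite[Sections 4.3 and 4.4]{CWZ}. The following are Theorems 1.2 and 1.4 of that paper.

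\begin{theorem}[Hardcore model]\label{thm:hc}
Let $0<\delta<\alpha_\RSB(d)$ and $J=[0,\alpha_\RSB(d)-\delta]$. For some $\eta=\eta(d,\delta)>0$, the probability that $Z_G$ has a zero in $D(J,\eta)$ tends to $0$ for $G\sim\cG$.
\end{theorem}

\begin{theorem}[Antiferromagnetic Potts model and colorings]\label{thm:potts}
Suppose that either
\begin{enumerate}
\item $q\ge2$, $0<\delta<1-\beta_\RSB(d,q)$ and $J=[\beta_\RSB(d,q)+\delta,1]$, or
\item $q\ge3$, $d<d_\RSB(q)$ and $J=[0,1]$.
\end{enumerate}
For some $\eta=\eta(d,q,J)>0$, the probability that $Z_G$ has a zero in $D(J,\eta)$ tends to $0$ for $G\sim\cG$.
\end{theorem}

The counting algorithms of \cite{CWZ} follow from these theorems by \cite{Bar,PR}. That paper also shows that the same thresholds govern correlation decay and the free energy, and finds their asymptotics. We neither use nor reprove those separate results.

\subsection{Related Work}

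\paragraph{Zeros of disordered systems.}
Bencs, Huang, Lee, Liu and Regts treated mean-field spin glasses \cite{BHLLR1} and, independently of \cite{CWZ}, the case $q=2$ of Theorem~\ref{thm:potts} \cite{BHLLR2}. They use Jensen's formula and a reweighted second moment. Identifying a tight sequence of holomorphic functions by its Taylor coefficients is the method of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} for random matrices. We obtain the coefficients from the loop series of Chertkov and Chernyak \cite{CC}.

\paragraph{The cavity method.}
Several ideas come from \cite{CWZ}: pinning a small density of spins to control overlaps, using concentration on profiles to pass to two planted replicas, and the monotonicity arguments that we make quantitative in Lemma~\ref{lem:gap}. Proposition~\ref{prop:cavity} is a streamlined form of their pinned free-energy bound. It uses the Aizenman--Sims--Starr scheme \cite{ASS}, developed for sparse graphs in \cite{CKPZ,CP,CHL}, and the pinning lemma of \cite{Mon,RT}. Discarding configurations with large clusters follows the tame colorings of \cite{BCHRV}. Boosting a second moment by concentration goes back to Frieze \cite{Fri}.

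\paragraph{Gaussian integrals.}
Writing averages over regular graphs as Gaussian integrals is classical \cite{BdCP}. See \cite{BMW,Wie} for recent uses, including zeros of the averaged partition function. Here we apply such a formula to a sum with restricted overlap.

\section{Technical Overview and Organization}

Let $\cZ_G$ be $Z_G$ divided by its Bethe prediction. The goal is to prove that $\E|\cZ_G(z)|=O(1)$ near $J$ (Theorem~\ref{thm:moment}). The argument has three components.
\begin{enumerate}
\item \emph{Bounded moments exclude zeros (Section~\ref{sec:zeros}).} At the endpoint of $J$ where spins are independent, the Taylor coefficients of $\cZ_G$ are functions of the short cycle counts. Hence the limits supplied by Montel's theorem are explicit exponentials. This replaces \cite[Section 3]{CWZ}, and with it the need for exact moments and planted cycle counts.
\item \emph{Pinning costs little (Section~\ref{sec:pin}).} Let $F(G,\sigma)$ be the mean log-partition function after pinning a random $s$-fraction of the spins to $\sigma$. In the planted model $F$ is at most $O(s^2)n$. We keep the number of unmatched half-edges fixed as the graph grows, so the cavity computation involves only the degree-$d$ functional.
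\item \emph{Truncation (Section~\ref{sec:moment}).} We keep the configurations with small $F$. By Jensen's inequality, correlated pairs of these have exponentially small weight \emph{on every graph}. The remaining pairs are handled by an integral over a sphere, whose critical point does not move with $z$. This replaces \cite[Appendices C and D]{CWZ}. The exponential rate for correlated pairs does not depend on the Lipschitz constant of $F$, which is why hard constraints cause no trouble.
\end{enumerate}

\subsection{Preliminaries}

Throughout, $J$ is one of the three intervals above, and $o$ is its \emph{trivial endpoint}, $\alpha=0$ or $\beta=1$. We write $t$ for a point of $J$ and $z$ for a complex parameter. A statement holds \emph{for $z$ near $t$} if it holds uniformly on a disk about $t$ that does not depend on $n$, for all large $n$. The factor $n^{O(1)}$ is bounded above and below by powers of $n$.

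\paragraph{A common form for the models.}
Let $r=|\Omega|-1$. We have $M_{ab}=1-\psi_a\cdot\psi_b$, with the bilinear product on $\mathbb C^r$, for the following vectors:
\begin{align*}
\text{hardcore:}\quad&\theta=\frac z{1-z},\qquad \psi_0=-\theta,\quad\psi_1=1;\\
\text{Potts:}\quad&\theta=\frac{1-z}{q-1+z},\qquad \psi_a=\sqrt\theta\,e_a,\quad\text{where } e_a\in\mathbb R^{r},\ e_a\cdot e_b=q\one{a=b}-1.
\end{align*}
Near any given $t$, we choose the root to be continuous at $t$ and nonnegative there. In both models
\begin{equation}\label{eq:psi}
\sum_a\pi_a=1,\qquad\sum_a\pi_a\psi_a=0,\qquad\sum_a\pi_a\psi_a\psi_a^{\mathsf T}=\theta I_r .
\end{equation}
On $J$ we have $0\le M\le2$ and $0\le r\theta\le1$. The function $\theta$ vanishes only at $o$. Put $P_{ab}=\pi_a\pi_bM_{ab}$ and
\[
w_z(\sigma)=\prod_v\pi_{\sigma_v}\prod_{uv\in G}M_{\sigma_u\sigma_v},\qquad \cZ_G(z)=\sum_\sigma w_z(\sigma).
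\]
On $d$-regular graphs, $\cZ_G/Z_G$ equals $(1-z)^n(1-\theta^2)^{dn/2}$ for hardcore and $q^{-n}(1+\theta)^{dn/2}$ for Potts. So the two functions have the same zeros near $J$.

For $0<\gamma<1$, the \emph{$\gamma$-softening} of the model at $t$ replaces $\psi$ by $\sqrt{1-\gamma}\,\psi$, hence $M$ by $(1-\gamma)M+\gamma$. It satisfies \eqref{eq:psi} with $(1-\gamma)\theta$ in place of $\theta$.

\paragraph{Configuration model.}
Give each vertex $d$ half-edges. A \emph{pairing} is a partial matching of the half-edges, viewed as a multigraph. Its unmatched half-edges are \emph{cavities}. Unless stated otherwise, $G$ is a uniform perfect pairing. We use the following standard facts \cite{Bol,Wor}.
\begin{itemize}
\item $G$ is simple with probability bounded away from $0$, and conditionally on this it has law $\cG$.
\item Under $\cG$, for fixed $k$, the numbers $X_3,\dots,X_k$ of cycles of lengths $3,\dots,k$ converge to independent Poisson variables with means $\lambda_\ell=(d-1)^\ell/(2\ell)$.
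\item Under $\cG$, for fixed $k$, with high probability $G$ is \emph{$k$-sparse}: no subgraph on at most $k$ vertices has more edges than vertices.
\end{itemize}

\section{From Bounded Moments to Zero-Freeness}\label{sec:zeros}

\begin{proposition}[Zero-freeness criterion]\label{prop:zeros}
Suppose that, for every $t\in J$, we have $(d-1)\theta(t)^2<1$ and $\E|\cZ_G(z)|=O(1)$ for $z$ near $t$. Then for some $\eta>0$, with high probability $G\sim\cG$ has no zero of $Z_G$ in $D(J,\eta)$.
\end{proposition}

We first compute the Taylor coefficients at $o$. Put $\delta_\ell=r(-\theta)^\ell$.

\begin{lemma}[Loop series]\label{lem:loop}
If $G$ is simple and $k$-sparse, then
$\cZ_G(z)=\prod_{\ell=3}^k(1+\delta_\ell(z))^{X_\ell}+O((z-o)^{k+1})$.
\end{lemma}

\begin{proof}
Expanding the edge factors gives $\cZ_G=\sum_S\omega(S)$ over sets $S$ of edges, where
\[
\omega(S)=\sum_\sigma\prod_v\pi_{\sigma_v}\prod_{uv\in S}(-\psi_{\sigma_u}\cdot\psi_{\sigma_v}).
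\]
The function $\omega$ is multiplicative over components. By \eqref{eq:psi}, it is $0$ if $S$ has a vertex of degree one, and it is $\delta_\ell$ on an $\ell$-cycle.

If $S$ spans $j$ vertices, none of degree one, then $\omega(S)$ vanishes to order at least $j$ at $o$. For Potts this holds because $\omega(S)$ is a constant times $\theta^{|S|}$ and $|S|\ge j$. For hardcore it holds because $\omega(S)=\pm\prod_v\sum_a\pi_a\psi_a^{\deg_Sv}$, and $j$ of the factors vanish at $o$.

By sparsity, the sets with $j\le k$ and no vertex of degree one are exactly the disjoint unions of cycles of total length at most $k$. Also by sparsity, distinct cycles of total length at most $k$ are disjoint. Expanding the product in the statement therefore gives the same terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zeros}]
By compactness, choose $\eta$ so that the following hold on the closure of $\mathcal D=D(J,2\eta)$: the moment bound is uniform, $Z_G$ and $\cZ_G$ are holomorphic with the same zeros, and
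\[
(d-1)|\theta|^2<1,\qquad r|\theta|^3<1,\qquad \Re\bigl(1+(d-1)\theta\bigr)>0 .
\]
The area integral $\int_{\mathcal D}|\cZ_G|$ has bounded expectation, also after conditioning on simplicity.

Suppose that a zero lies in $D(J,\eta)$ with probability at least $\eps>0$ for infinitely many $n$. Take $A$ large, depending on $\eps$. By Markov's inequality, and Chebyshev's inequality for the Poisson limits, for every $k$ there is a simple $k$-sparse graph $G_k$ with such a zero and with
\[
\int_{\mathcal D}|\cZ_{G_k}|\le A,\qquad |X_\ell(G_k)-\lambda_\ell|\le A\ell\sqrt{\lambda_\ell}\quad(3\le\ell\le k).
\]
The integral bound makes the functions $\cZ_{G_k}$ locally uniformly bounded. By Montel's theorem, along a subsequence, $\cZ_{G_k}\to f$ locally uniformly on $\mathcal D$ and $X_\ell(G_k)\to x_\ell$ for every $\ell$. The limit $f$ has a zero in the closure of $D(J,\eta)$. Now define
\[
h=\sum_{\ell\ge3}\bigl[x_\ell\log(1+\delta_\ell)-\lambda_\ell\delta_\ell\bigr]-\lambda_1\delta_1-\lambda_2\delta_2-\frac r2\log\bigl(1+(d-1)\theta\bigr).
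\]
The $\ell$th summand is $(x_\ell-\lambda_\ell)\delta_\ell+O(x_\ell|\delta_\ell|^2)=O(\ell(d-1)^{\ell/2}|\theta|^\ell)$, so $h$ is holomorphic on $\mathcal D$. Near $o$ we have $\sum_{\ell\ge1}\lambda_\ell\delta_\ell=-\frac r2\log(1+(d-1)\theta)$, hence $h=\sum_{\ell\ge3}x_\ell\log(1+\delta_\ell)$ there. By Lemma~\ref{lem:loop}, $f$ and $e^h$ have the same Taylor series at $o$. So $f=e^h$ on $\mathcal D$, a contradiction.
\end{proof}

\section{Pinning in the Replica-Symmetric Phase}\label{sec:pin}

Fix $t\in J\setminus\{o\}$. The main result of this section is Proposition~\ref{prop:cavity}.

\subsection{A Variational Gap}

Encode a probability vector $\mu$ by the \emph{message} $y=\sum_a\mu_a\psi_a$. By \eqref{eq:psi}, the $\psi_a$ are affinely independent. So the laws $\nu$ in Definition~\ref{def:bethe} correspond to the mean-zero laws of $y$ on the convex hull of the $\psi_a$, and
\[
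V_k=\sum_a\pi_a\prod_{i=1}^k(1-\psi_a\cdot y_i),\qquad E=1-y_1\cdot y_2 .
\]
Both have mean one, so $\cV_k,\cE\ge0$. Let $m_2=\E|y|^2$. Then $\operatorname{Var}E=\|\E yy^{\mathsf T}\|_{\mathrm F}^2\in[m_2^2/r,m_2^2]$. On $[0,2]$ we have $(x-1)^2/4\le x\log x-(x-1)\le(x-1)^2$. Hence
\begin{equation}\label{eq:E}
m_2^2/(4r)\le\cE\le m_2^2 .
\end{equation}

\begin{lemma}[Variational gap]\label{lem:gap}
There is $\eps\in(0,1)$ such that $\cB_d\le-\eps\cE$ for all $\nu$, both in the model at $t$ and in each of its softenings. Moreover, $(d-1)\theta^2<1$.
\end{lemma}

\begin{proof}
\emph{Softening.} Suppose that a model satisfies $\cV_d\le A\cE$ for all $\nu$, with $A\ge0$. If $y$ is a message of its $\gamma$-softening, then $\sqrt{1-\gamma}\,y$ is a message of the model itself. This substitution preserves $V_d$ and turns $E$ into $\gamma+(1-\gamma)E$. By convexity of $x\log x$, the softening satisfies $\cV_d\le(1-\gamma)A\cE$. So it suffices to treat the model at $t$.

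\emph{Potts with $t>0$.} The model is a softening of the model at some $\beta'<t$ with $\cB_d\le0$. In case (1) take $\beta'\in(\beta_\RSB,t)$. In case (2) take $\beta'=0$, treated next. Now apply the previous step with $A=d/2$.

\emph{Colorings.} We have $\cB_{d+u}\le0$ for some $u\in(0,1)$. Draw $a\sim\pi$, and then an i.i.d.\ sequence with law $(1-\psi_a\cdot y)\nu(\mathrm dy)$. Each term has law $\nu$, and the first $k$ terms have density $V_k$ with respect to $\nu^{\otimes k}$. Thus $\cV_{k+1}-\cV_k$ is the mutual information between one term and $k$ others, which is nondecreasing in $k$. Since $\cV_1=0$, we get $\cV_{d+1}-\cV_d\ge\cV_d/(d-1)$. Hence
$(1+\frac u{d-1})\cV_d\le(1+\frac ud)\frac d2\cE$, as required.

\emph{Hardcore.} Choose $\alpha'\in(t,\alpha_\RSB)$ and let $\theta'=\theta(\alpha')\in(\theta,1)$. A mean-zero law on $[-\theta,1]$ is admissible for every value $u\in[\theta,\theta']$ of $\theta$, and $\cE$ does not depend on $u$. With $g(x)=\prod_{i\le d}(1+xy_i)$, the vertex factor at $u$ satisfies
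\[
V=\frac{g(u)+ug(-1)}{1+u},\qquad \partial_uV=\frac1{(1+u)^2}\int_{-1}^u(1+x)g''(x)\,\mathrm dx .
\]
Direct differentiation gives, for some $c=c(d,\theta,\theta')>0$,
\[
\partial_{y_1}\partial_{y_2}\log V=\frac u{V^2}\prod_{i\ge3}(1+uy_i)(1-y_i)\ge c\prod_{i\ge3}(1-y_i).
\]
Since $y_1,y_2$ are centered, we may replace $\log V$ in $\E_{y_1,y_2}[y_1y_2\log V]$ by $\int_0^{y_1}\!\int_0^{y_2}\partial_1\partial_2\log V$. This expectation is therefore at least $cm_2^2\prod_{i\ge3}(1-y_i)$. For $x\in[-1,u]$, it follows that
\[
\E[g''(x)\log V]=d(d-1)\,\E\Bigl[y_1y_2\log V\prod_{i\ge3}(1+xy_i)\Bigr]\ge cm_2^2(1-xm_2)^{d-2}\ge c(1-\theta')^{d-2}\cE .
\]
As $\E V=1$, we have $\partial_u\cV_d=\E[\partial_uV\log V]\ge\frac c2(1-\theta')^{d-2}\cE$. Integrate over $[\theta,\theta']$ and use $\cB_d\le0$ at $\theta'$.

\emph{The bound on $\theta$.} Let $y=\pm y_0$ with equal probabilities, and let $y_0\to0$. Then $V_d=1+\theta\sum_{i<j}y_i\cdot y_j+O(|y_0|^3)$, so $\cV_d/\cE\to\binom d2\theta^2$. Hence $\binom d2\theta^2\le d/2-\eps$.
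\end{proof}

\subsection{Profiles}

Let $\Sigma$ be $\Omega$ or $\Omega^2$. Consider a pairing $G$ with $m$ edges and $K$ cavities, and $\sigma\in\Sigma^n$. Their \emph{profile} $p$ lists the number of edges of each unordered spin type and the number of cavities of each spin. It determines the empirical spin laws $Q$ of the oriented edges, $\chi$ of the cavities, and $\rho$ of the vertices, with $dn\rho=2mQ\mathbf 1+K\chi$. There are polynomially many profiles. Let $\U_p$ be the uniform law on the pairs $(G,\sigma)$ with profile $p$.

To sample a uniform pairing with $K$ cavities, order the half-edges at random and match the first $2m$ consecutively. Write $\mathrm H$ for entropy. For fixed $\sigma$, the resulting word of spins is uniform among $n^{O(1)}e^{dn\mathrm H(\rho)}$ words, of which $n^{O(1)}e^{m\mathrm H(Q)+K\mathrm H(\chi)}$ have profile $p$. There are $n^{O(1)}e^{n\mathrm H(\rho)}$ choices of $\sigma$. Thus, for $\Sigma=\Omega$, the expected total weight of the assignments with profile $p$ is
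\begin{equation}\label{eq:count}
n^{O(1)}\exp\{(d-1)n\KL(\rho\|\pi)-R(p)\},\qquad R(p)=m\KL(Q\|P)+K\KL(\chi\|\pi).
\end{equation}
The vector of counts corresponding to $Q=P$ and $\chi=\pi$ is the \emph{ideal profile}.

\begin{lemma}[First moment]\label{lem:first}
In the model at $t$, or in a fixed softening, the exponent in \eqref{eq:count} is at most $-R(p)/d$. For even $K\le n$, the expected total weight of all assignments is at least $n^{-O(1)}$.
\end{lemma}

\begin{proof}
Let $\rho'=Q\mathbf 1$. Since $\rho'^{\mathsf T}M\rho'=1-|\sum_a\rho'_a\psi_a|^2\le1$, the log-sum inequality gives
\[
\KL(Q\|P)-2\KL(\rho'\|\pi)=\sum_{a,b}Q_{ab}\log\frac{Q_{ab}}{\rho'_a\rho'_bM_{ab}}\ge0 .
\]
By convexity, $R(p)\ge dn\KL(\rho\|\pi)$. This is the first claim.

For the second, take disjoint pairs of vertices, each joined by $d$ parallel edges, with spin types in the proportions $P$ up to rounding. If $n$ is odd, then $d$ is even, and we also use one triangle with $d/2$-fold edges and spins of positive weight. Delete $K/2$ edges, again in the proportions $P$. The profile is within $O(1)$ of the ideal one and uses only types allowed by $P$, so $R(p)=O(1)$.
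\end{proof}

Call a function $F(G,\sigma)$ of the spin-labeled multigraph \emph{$\Lambda$-Lipschitz} if it is invariant under isomorphism and changes by at most $\Lambda$ when one edge is added or one spin is changed. Write $\bar F(p)$ for its mean under $\U_p$.

\begin{lemma}[Concentration on profiles]\label{lem:conc}
There are $c,C>0$, depending only on $d$ and $|\Sigma|$, such that for every $\Lambda$-Lipschitz $F$ and all profiles $p,p'$ on $n$ vertices,
\[
\U_p\bigl(|F-\bar F(p)|\ge x\bigr)\le2e^{-cx^2/(\Lambda^2n)},\qquad |\bar F(p)-\bar F(p')|\le C\Lambda\|p-p'\|_1 .
\]
\end{lemma}

\begin{proof}
View $p$ as a set of abstract edges and cavities, whose $dn$ ends carry spins. Fix $\sigma$ with the right vertex counts. For each spin, choose a uniform bijection from the ends to the half-edges with that spin. Up to isomorphism, this samples $\U_p$. A transposition changes $F$ by at most $4\Lambda$, so Azuma's inequality gives the first bound.

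For the second, let $k=\|p-p'\|_1$. Realize $p$ and $p'$ so that they share all but $O(k)$ vertex spins, abstract edges and cavities. For each spin, number the shared ends and shared half-edges first. The two bijections become uniform permutations of two sets that extend a common set $[j]$ by $O(k)$ elements. Erasing the extra elements from the cycles of either one gives a uniform permutation of $[j]$, and alters $O(k)$ values. Couple the two so that these permutations of $[j]$ agree. The resulting configurations differ in $O(k)$ edges and spins.
\end{proof}

\subsection{The Pinned Free Energy}

Fix $s\in(0,1)$ and $\gamma\in(0,1/2)$, and mark the $\gamma$-softening by tildes. Let the random set $U$ contain each vertex independently with probability $s$. Define
\[
L_G(\sigma_U)=\E_{\tau\sim\pi^{\otimes n}}\Bigl[\prod_{uv\in G}\tilde M_{\tau_u\tau_v}\Bigm|\tau_U=\sigma_U\Bigr],\qquad F(G,\sigma)=\E_U\log L_G(\sigma_U).
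\]
We have $\gamma\le\tilde M\le2$, and $L_G$ does not depend on the spins of isolated vertices. So $F$ is $\Lambda$-Lipschitz with $\Lambda=2d\log(1/\gamma)$, and $|F|\le\Lambda n$.

\begin{proposition}[Pinned free energy]\label{prop:cavity}
Let $\eps$ be as in Lemma~\ref{lem:gap}. There is $C=C(d,|\Omega|)$ such that, uniformly over profiles $p$ of perfect pairings,
\[
\bar F(p)/n\le rd^2s^2/\eps+C\Lambda\bigl(\gamma+\|Q-P\|_1\bigr)+o(1).
\]
\end{proposition}

The proof needs the pinning lemma, which we include for completeness.

\begin{lemma}[Pinning]\label{lem:pinning}
Let $\sigma\in\Omega^n$ have any law. Independently, draw $U$ and $k$ distinct uniform vertices. Given these choices and $\sigma_U$, the law of the $k$ spins is within expected total variation distance $O_{k,s,|\Omega|}(n^{-1/4})$ of the product of its marginals.
\end{lemma}

\begin{proof}
Order the vertices at random. Let $h_j$ be the entropy of the $(j+1)$st spin given the order and the first $j$ spins, with $h_j=0$ for $j\ge n$. Then $\log|\Omega|\ge h_0\ge h_1\ge\cdots$. Given $|U|=j$, the chain rule bounds the expected relative entropy between the joint law and the product by $k(h_j-h_{j+k})$. These bounds sum over $j$ to at most $k^2\log|\Omega|$, and $\Pr(|U|=j)=O(n^{-1/2})$. Apply Pinsker's inequality.
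\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cavity}]
Write $N$ for the number of vertices in the statement. Fix a small $\xi>0$ and put $K=2\lfloor\xi^2N\rfloor$. We consider $n\in[\xi N,N]$ of the same parity as $N$. All estimates are uniform in such $n$. Their constants may depend on $\xi$, except in the terms written $O(\xi)$.

Let $\mathbb Q_{n,K}$ be the \emph{planted law}, which gives mass proportional to $\tilde w(\sigma)$ to each $(G,\sigma)$ with $K$ cavities. Given the profile, it is $\U_p$. Let $f(n,K)$ be the mean of $F$ under $\mathbb Q_{n,K}$. By Lemma~\ref{lem:first} and Pinsker's inequality,
\begin{equation}\label{eq:typical}
p\text{ is within }n^{0.6}\text{ of the ideal profile, except with probability }e^{-\Omega(n^{0.2})}.
\end{equation}
The same holds with $K+2d$ cavities.

\emph{Step 1: Two extensions.} Let $H$ be a uniform pairing on $n$ vertices with $K+2d$ cavities. Joining $2d$ random cavities in pairs gives a uniform pairing on $n$ vertices with $K$ cavities. This is the \emph{edge extension}.

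Next take a uniform pairing on $n+2$ vertices with $K$ cavities. Delete the last two vertices and their edges, and then further random edges until $2d$ edges have been deleted in all. By symmetry among the remaining half-edges, the result is distributed as $H$. Moreover, the pattern formed by the deleted part is independent of $H$, and is attached to a uniform tuple of distinct cavities. Restoring it is the \emph{vertex extension}. Except with probability $O(1/n)$, no edge joins two half-edges of the new vertices, so the pattern consists of separate stars and edges. Except with probability $O(K/n)=O(\xi)$, it consists of two stars with $d$ edges each.

\emph{Step 2: The increment.} Draw $(H,\sigma)\sim\mathbb Q_{n,K+2d}$, apply either extension, and give any new vertices independent spins from $\pi$. Let $\Psi$ be the product of $\tilde M$ over the new edges. Reweighting by $\Psi$ gives the planted law of the extended pairing. Let $x$ be the conditional mean of $\Psi$ given the extended pairing, $H$, the pinned set and the pinned spins. The extension multiplies $L$ by exactly $x$. With $f_0=f(n,K+2d)$, the planted mean of $F$ therefore increases by
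\begin{equation}\label{eq:increment}
\frac{\E[\Psi\,(F(H,\sigma)-f_0)]+\E[x\log x]}{\E\Psi}.
\end{equation}
The conditional mean $h=\E[\Psi\mid H,\sigma]$ depends only on the profile $p$ of $(H,\sigma)$. Put $\bar y=\sum_a\chi_a\tilde\psi_a$. Sampling cavities with replacement changes $h$ by $O(1/n)$. After this change, an edge between two cavities contributes the factor $1-|\bar y|^2$, and a star with $j$ edges contributes $\sum_a\pi_a(1-\tilde\psi_a\cdot\bar y)^j$. By \eqref{eq:psi}, $h=1+O(|\bar y|^2+1/n)$.

For the typical profiles in \eqref{eq:typical}, we thus have $h-1=O(n^{-0.8})$, and $\bar F(p)-f_0=O(n^{0.6})$ by Lemma~\ref{lem:conc}. The first term in the numerator of \eqref{eq:increment} equals $\E[(h-1)(\bar F(p)-f_0)]$. So \eqref{eq:increment} is $\E[x\log x]+o(1)$.

\emph{Step 3: The Bethe functional.} For each cavity of $H$, at a vertex $v$, form the message $\E[\tilde\psi_{\sigma_v}\mid H,U,\sigma_U]$. Let $\nu$ be the empirical law of these messages. Its mean is $\E[\bar y\mid H,U,\sigma_U]$, which tends to $0$ in probability.

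A uniform tuple of $2d$ cavities lies on any given tuple of vertices with probability $O(n^{-2d})$. By Lemma~\ref{lem:pinning}, their spins are asymptotically independent given the pins. Their messages are asymptotically independent draws from $\nu$. So, up to an error tending to $0$ in probability, $x$ has the following form. For the edge extension it is a product of $d$ independent copies of $E$. For two full stars it is a product of two independent factors, each equal to $V_d$ with probability $1-s$ and to $\prod_{i\le d}(1-\tilde\psi_a\cdot y_i)$ with probability $s\pi_a$.

Since $x\le4^d$, subtracting the two increments gives
\[
f(n+2,K)-f(n,K)=2\,\E T(\nu)+O(\xi)+o(1),
\]
where $T$ is a continuous function on the compact space of message laws. If $\nu$ has mean zero, all the factors above have mean one, and in the softened model
\begin{align*}
T(\nu)&=(1-s)\cV_d-\tfrac d2\cE+sd\sum_a\pi_a\E\bigl[(1-\tilde\psi_a\cdot y)\log(1-\tilde\psi_a\cdot y)\bigr]\\
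&\le-\eps m_2^2/(4r)+sd\,m_2\ \le\ rd^2s^2/\eps .
\end{align*}
Here we used Lemma~\ref{lem:gap}, \eqref{eq:E}, $u\log u\le u^2-u$ and \eqref{eq:psi}. By compactness, $\E T(\nu)\le rd^2s^2/\eps+o(1)$.

\emph{Step 4: Summation.} Summing over $n$ from about $\xi N$ to $N$ gives $f(N,K)/N\le rd^2s^2/\eps+O(\xi)+o(1)$. Also $\|\tilde P-P\|_1\le2\gamma$. So by \eqref{eq:typical} and Lemma~\ref{lem:conc}, any profile $p$ of a perfect pairing has
\[
\bar F(p)/N\le f(N,K)/N+C\Lambda(\gamma+\|Q-P\|_1)+O(\xi)+o(1).
\]
Let $N\to\infty$ and then $\xi\to0$.
\end{proof}

\section{Zero-Freeness in the Variational Replica-Symmetric Regime}\label{sec:moment}

\begin{theorem}[Bounded first absolute moment]\label{thm:moment}
For every $t\in J$, we have $\E|\cZ_G(z)|=O(1)$ for $z$ near $t$.
\end{theorem}

All pairings are now perfect. A pair $(\sigma,\sigma')$ is an assignment with spins in $\Omega^2$ and weight $w_z(\sigma)w_{\bar z}(\sigma')=w_z(\sigma)\overline{w_z(\sigma')}$. Its vertex law $\rho$ is the \emph{overlap}.

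Let $t\ne o$. As in \eqref{eq:count}, the expected total absolute weight of a profile is $n^{O(1)}e^{n\Phi_z(Q)}$, where
\[
\Phi_z(Q)=(d-1)\KL\bigl(\rho\,\big\|\,|\pi(z)|\bigr)-\tfrac d2\KL\bigl(Q\,\big\|\,|P(z)|\bigr).
\]
Absolute values are entrywise, and for pairs we use $\pi(z)\otimes\pi(\bar z)$ and $P(z)\otimes P(\bar z)$ instead. The function $\Phi$ is jointly upper semicontinuous in $(z,Q)$ for $z$ near $t$, even when $P(t)$ has zero entries.

\subsection{Local Moments}

\begin{lemma}[Local second moment]\label{lem:local}
Let $t\in J\setminus\{o\}$. There is $\zeta\in(0,1)$ such that the box $B=\{\rho:\|\rho-\pi(t)\otimes\pi(t)\|_\infty\le\zeta\}$ has the following properties.
\begin{enumerate}
\item For edge laws $Q$ of pairs with marginal in $B$, we have $\Phi_t(Q)\le0$, with equality only at $P\otimes P$.
\item For $z$ near $t$, the sum $W(z)=\E\sum_{\rho(\sigma,\sigma')\in B}w_z(\sigma)w_{\bar z}(\sigma')$ is $O(1)$.
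\end{enumerate}
Also, $\E|\cZ_G(z)|^2=O(1)$ for $z$ near $o$.
\end{lemma}

\begin{proof}
Recall from Lemma~\ref{lem:gap} that $(d-1)\theta(t)^2<1$.

(1) Write $\rho=(\pi\otimes\pi)(1+h)$, with norms taken in $L^2(\pi\otimes\pi)$. By \eqref{eq:psi}, the reversible chain with edge law $P\otimes P$ has nontrivial eigenvalues $-\theta$ and $\theta^2$. Apply $\KL(Q\|P\otimes P)\ge\E_Qg-\log\E_{P\otimes P}e^g$ with $g(a,a')=(h(a)+h(a'))/(1+\theta^2)$. This gives $\KL(Q\|P\otimes P)\ge\|h\|^2/(1+\theta^2)-O(\|h\|^3)$, and so
\[
\Phi_t(Q)\le\frac{(d-1)\theta^2-1}{2(1+\theta^2)}\|h\|^2+O(\|h\|^3).
\]
This is negative for small $h\ne0$. If $h=0$, then $\Phi_t(Q)=-\frac d2\KL(Q\|P\otimes P)$.

(2) Let $k=|\Omega|^2$. For $a=(a_1,a_2)\in\Omega^2$, put
\[
\varpi_a=\pi_{a_1}(z)\pi_{a_2}(\bar z),\qquad \ell_a=(1,\mathrm i\psi_{a_1}(z))\otimes(1,\mathrm i\psi_{a_2}(\bar z))\in\mathbb C^k .
\]
The edge factor for pairs is $\ell_a\cdot\ell_{a'}$. Wick's formula says that, for a standard Gaussian $g\in\mathbb R^k$, the mean of $\prod_j(\ell_j\cdot g)$ is the sum over perfect matchings of $\prod\ell_j\cdot\ell_{j'}$. Apply it with one vector per half-edge, and integrate out $|g|$. This gives
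\begin{equation}\label{eq:sphere}
W(z)=c_n\int_{S^{k-1}}\ \sum_{\substack{\tau\in(\Omega^2)^n\\ \rho(\tau)\in B}}\ \prod_vx_{\tau_v}\,\mathrm du,\qquad x_a=\varpi_a(\ell_a\cdot u)^d,
\end{equation}
where $c_n^{-1}=\int u_0^{dn}\,\mathrm du\asymp n^{-(k-1)/2}$. The integrand is even, so we consider $u=(u_0,u')$ with $u_0\ge0$. Write $\ell_a\cdot u=u_0+\xi_a$. By \eqref{eq:psi},
\[
\sum_a\varpi_a\xi_a=0,\qquad \sum_a\varpi_a\xi_a^2=\sum_{j\ge1}\kappa_ju_j^2,\qquad \kappa_j\in\{-\theta(z),-\overline{\theta(z)},|\theta(z)|^2\}.
\]
At $z=t$, split $u'=(u_+,u_-)$ according to whether $\kappa_j$ is $\theta^2$ or $-\theta$. Then $\sum_a\varpi_a(\Re\xi_a)^2=\theta^2|u_+|^2$ and $\sum_a\varpi_a(\Im\xi_a)^2=\theta|u_-|^2$. Taylor expansion in $u'$ gives
\begin{align*}
\sum_ax_a&=1-\tfrac d2\sum_{j\ge1}\bigl(1-(d-1)\kappa_j\bigr)u_j^2+O(|u'|^3)&&\text{for $z$ near $t$},\\
\sum_a|x_a|&=1-\tfrac d2\bigl[(1-(d-1)\theta^2)|u_+|^2+(1-\theta)|u_-|^2\bigr]+O(|u'|^3)&&\text{at $z=t$}.
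\end{align*}
Fix $R\in(0,1)$ and $c>0$ such that, for $|u'|\le R$ and $z$ as indicated, both sums have modulus at most $1-c|u'|^2$. We split the integral into three regions.

\emph{The region $|u'|\ge R$.} At $z=t$ we have $\sum_a\varpi_a|\ell_a\cdot u|^2\le1-(1-\theta)R^2$. Choose $\zeta$ small enough for (1), and so that $\sum_a\rho_a|\ell_a\cdot u|^2\le e^{-c'}$ for some $c'>0$, all $\rho\in B$ and $z$ near $t$. By the AM--GM inequality, the integrand is at most $(\sum_a|\varpi_a|)^ne^{-c'dn/2}$ in modulus. This is exponentially small for $z$ near $t$.

\emph{The region $|u'|\le R_0$.} Choose $R_0\le R$ so small that, for $z$ near $t$, we have $\sum_a|x_a|\le e^{\zeta^2/4}$ and the law proportional to $(|x_a|)$ is within $\zeta/2$ of $\pi(t)\otimes\pi(t)$. By Hoeffding's inequality, the terms with $\rho(\tau)\notin B$ have total modulus at most $2ke^{-\zeta^2n/4}$. Adding them completes the integrand to $(\sum_ax_a)^n$, whose modulus is at most $e^{-cn|u'|^2}$. So this region contributes $O(1)$.

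\emph{The region $R_0\le|u'|\le R$.} The integrand is at most $(\sum_a|x_a|)^n$ in modulus. For $z$ near $t$, this is at most $(1-cR_0^2/2)^n$. This proves (2).

Finally, $\E|\cZ_G(z)|^2$ is \eqref{eq:sphere} without the restriction to $B$, with integrand $(\sum_ax_a)^n$. At $z=o$ we have $\sum_ax_a=u_0^d$. So for $z$ near $o$, this sum is bounded away from $1$ in modulus when $|u'|\ge R$. For $|u'|\le R$ the first expansion above applies.
\end{proof}

\subsection{Two Truncation Estimates}

Fix $t\ne o$, with $\zeta$ and $B$ as in Lemma~\ref{lem:local}. The first estimate is deterministic.

\begin{lemma}[Correlated pairs]\label{lem:far}
For every $G$, $s$ and $\gamma$,
\[
\sum_{\rho(\sigma,\sigma')\notin B}\tilde w(\sigma)\tilde w(\sigma')\,e^{-F(G,\sigma)-F(G,\sigma')}\le2|\Omega|^2e^{-s\zeta^2n}.
\]
\end{lemma}

\begin{proof}
Let $g$ be one of the $2|\Omega|^2$ functions $\pm(\mathbf 1_{\{(a_1,a_2)\}}-\pi_{a_1}\pi_{a_2})$ on $\Omega^2$. Put
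\[
A(\sigma,\sigma')=\E_U\,\frac{\exp\bigl(2\zeta\sum_{v\in U}g(\sigma_v,\sigma'_v)\bigr)}{L_G(\sigma_U)L_G(\sigma'_U)} .
\]
For fixed $U$, the weights $\tilde w(\sigma)/L_G(\sigma_U)$ form a probability measure under which $\sigma_U$ has law $\pi^{\otimes U}$. Hoeffding's lemma gives $\E_{\pi\otimes\pi}e^{2\zeta g}\le e^{\zeta^2/2}\le1+\zeta^2$. Hence
\[
\sum_{\sigma,\sigma'}\tilde w(\sigma)\tilde w(\sigma')A(\sigma,\sigma')\le\E_U(1+\zeta^2)^{|U|}\le e^{s\zeta^2n}.
\]
If $\sum_vg(\sigma_v,\sigma'_v)\ge\zeta n$, then $A\ge\exp(2s\zeta^2n-F(G,\sigma)-F(G,\sigma'))$ by Jensen's inequality. Every pair with overlap outside $B$ satisfies this condition for some $g$.
\end{proof}

The second estimate applies both to single assignments and to pairs.

\begin{lemma}[Large values of $F$]\label{lem:tail}
Let $\mathcal S$ be a closed set of edge laws on which $\Phi_t\le0$, with equality only at $Q^*$. Let $F$ be Lipschitz, and suppose that $\bar F(p)\le b_1n$ for all large $n$ and all profiles with $Q$ in a fixed open neighborhood of $Q^*$. Let $b_2>b_1$. Then for $z$ near $t$, the assignments with $Q\in\mathcal S$ and $F>b_2n$ have expected total absolute weight $e^{-\Omega(n)}$.
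\end{lemma}

\begin{proof}
A profile contributes $n^{O(1)}e^{n\Phi_z(Q)}\,\U_p(F>b_2n)$. Inside the neighborhood, the last factor is at most $2e^{-2cn}$ for some $c>0$, by Lemma~\ref{lem:conc}. For $z$ near $t$, upper semicontinuity gives $\Phi_z\le c$ on $\mathcal S$. It also gives $\Phi_z\le-c'<0$ on the part of $\mathcal S$ outside the neighborhood.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
The case $t=o$ is in Lemma~\ref{lem:local}, so let $t\ne o$. With the constants of Proposition~\ref{prop:cavity}, choose first $s$ and then $\gamma$ so small that
\[
b:=s\zeta^2/10\ge2rd^2s^2/\eps,\qquad 2C\Lambda\gamma\le b/4,\qquad (1-\gamma)^{-2d}\le e^b .
\]
This is possible because $\Lambda\gamma=2d\gamma\log(1/\gamma)\to0$. Call $\sigma$ \emph{tame} if $F(G,\sigma)\le4bn$, and let $Y(z)$ be the sum of $w_z(\sigma)$ over tame $\sigma$.

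\emph{Step 1: One replica.} By Proposition~\ref{prop:cavity}, $\bar F(p)\le bn$ for large $n$ whenever $\|Q-P\|_1\le\gamma$. By Lemma~\ref{lem:first}, $\Phi_t(Q)\le-\frac12\KL(Q\|P)$. So Lemma~\ref{lem:tail} gives, for $z$ near $t$,
\begin{equation}\label{eq:one}
\E\sum_{\sigma:\,F(G,\sigma)>2bn}|w_z(\sigma)|=e^{-\Omega(n)} .
\end{equation}
In particular, it suffices to show that $\E|Y(z)|^2=O(1)$.

\emph{Step 2: Overlap outside $B$.} For $z$ near $t$, we have $|M(z)|\le\tilde M/(1-\gamma)$ and $|\pi(z)|\le\pi(t)/(1-\gamma)$ entrywise. Hence $|w_z|\le(1-\gamma)^{-dn}\tilde w\le e^{bn/2}\tilde w$. By Lemma~\ref{lem:far}, on every graph,
\begin{equation}\label{eq:far}
\sum_{\substack{\sigma,\sigma'\text{ tame}\\ \rho(\sigma,\sigma')\notin B}}|w_z(\sigma)w_{\bar z}(\sigma')|\le2|\Omega|^2e^{bn+8bn-10bn}=2|\Omega|^2e^{-bn}.
\end{equation}

\emph{Step 3: Overlap inside $B$.} Regard $F(G,\sigma)$ as a Lipschitz function of $G$ and the pair $(\sigma,\sigma')$. Let $X$ be the sum of $w_t(\sigma)$ over the $\sigma$ with $F(G,\sigma)\le2bn$. By Lemma~\ref{lem:first} and \eqref{eq:one}, $\E X^2\ge(\E X)^2\ge n^{-O(1)}$. By \eqref{eq:far}, overlaps outside $B$ contribute a negligible part of $\E X^2$. So some pair profile $p_n$ with overlap in $B$ satisfies
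\[
e^{n\Phi_t(Q_n)}\,\U_{p_n}(F\le2bn)\ge n^{-O(1)} .
\]
By Lemma~\ref{lem:local}(1), both factors are at most $1$, so both are at least $n^{-O(1)}$. The bound on the first forces $Q_n\to P\otimes P$. The bound on the second forces $\bar F(p_n)\le2bn+o(n)$, by Lemma~\ref{lem:conc}. By the same lemma, $\bar F(p)\le3bn$ for large $n$ and all pair profiles with $Q$ in a fixed neighborhood of $P\otimes P$.

Now apply Lemma~\ref{lem:tail} to the edge laws with marginal in $B$. For $z$ near $t$, the pairs with overlap in $B$ and $\sigma$ not tame have expected total absolute weight $e^{-\Omega(n)}$. By symmetry, the same holds for $\sigma'$. Together with \eqref{eq:far} and Lemma~\ref{lem:local}(2), this gives
\[
\E|Y(z)|^2=W(z)+O(e^{-\Omega(n)})=O(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hc} and~\ref{thm:potts}]
Lemma~\ref{lem:gap} and Theorem~\ref{thm:moment} verify the two hypotheses of Proposition~\ref{prop:zeros} on each of the three intervals $J$.
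\end{proof}

\section{Conclusions and Open Problems}

Zero-freeness up to the RSB threshold follows from an upper bound on one moment. Apart from the variational gap in Lemma~\ref{lem:gap}, the argument is essentially the same for independent sets, the Potts model and colorings. Two questions remain.
\begin{itemize}
\item The compactness argument of Section~\ref{sec:zeros} gives no rate. How fast does the probability of a zero in $D(J,\eta)$ decay?
\item The formula \eqref{eq:sphere} extends to other degree sequences. Can the rest of the proof be adapted to them, and in particular to Erd\H{o}s--R\'enyi graphs, as asked in \cite{CWZ}?
\end{itemize}

\end{document}
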